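\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Nyquist constant for spline approximation of spectra of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eigenvalues of the Laplace--Beltrami operator on a closed $d$-dimensional manifold are approximated by Ritz values in spaces of polyharmonic splines of order $k$. It is proved that, for any set of singularities of mesh norm $h$, the relative error at an eigenvalue $\lambda$ is at most $Ck^{d+2}((2/\pi+o(1))h\sqrt{\lambda})^{8k-2}$ as $h\to0$, uniformly in $k$ and $\lambda$. On no manifold can the constant $2/\pi$ or the exponent $8k-2$ be improved. The proofs extend Beurling's sampling theorem, together with its sharpness, to all closed manifolds.
\end{abstract}

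\maketitle

\section{Introduction and main results}

Let $X$ be a nonempty finite subset of a compact manifold $M$, $\dim M=d$, and let $k\geq d/2$ be real. The polyharmonic splines with singularities on $X$ are the solutions of
\begin{equation}\label{spl}
\Delta^{2k}u=\sum_{x\in X}c_x\delta_x,\qquad \sum_{x\in X}c_x=0,
\end{equation}
where $\Delta\geq0$ is the Laplace--Beltrami operator and $\delta_x$ is the Dirac measure. Pesenson \cite{P} used the space $S^k(X)$ of these functions in the Rayleigh--Ritz method. We answer two questions about his method in terms of the mesh norm $h(X)=\max_{x\in M}\dist(x,X)$:

1) which part of the spectrum is certain to be recovered when $X$ is fixed and $k\to\infty$;

2) how large the error can be for given $k$ and mesh norm.

Both answers are governed by the number $2h(X)\sqrt\lambda/\pi$. Its constant depends neither on the dimension nor on the geometry.

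Throughout, $M$ is a smooth, compact, connected Riemannian manifold without boundary, and $B(x,t)$ is a closed ball. The eigenvalues of $\Delta$ are $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$, with real orthonormal eigenfunctions $\varphi_j$. We write $E_\omega$ for the real span of the $\varphi_j$ with $\lambda_j\leq\omega$, $P_\omega$ for the orthogonal projector onto $E_\omega$, and $\|\cdot\|$ for the norm of $L_2(M)$.

The space $S^k(X)$ has dimension $|X|$ and contains the constants. It lies in $H^{2k}(M)\subset H^1(M)\cap C(M)$, because $\delta_x\in H^{-t}(M)$ for $t>d/2$. Its Ritz values are
$$
\lambda_j^{(k)}(X)=\min_{\substack{F\subset S^k(X)\\ \dim F=j+1}}\ \max_{0\neq u\in F}\frac{\|\Delta^{1/2}u\|^2}{\|u\|^2}\ \geq\ \lambda_j ,
$$
with $\lambda_j^{(k)}(X)=\infty$ for $j\geq|X|$.

The main theorem of \cite{P} concerns $\rho$-admissible sets. These are separated sets with $h(X)\leq\rho/2$. It states that, with an unspecified $C_0=C_0(M)$,
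\begin{equation}\label{old}
\lambda_j^{(k)}(X)-\lambda_j\leq\omega^{2d}(C_0\rho^2\omega)^{2(k-d)}
\end{equation}
if $\lambda_j\leq\omega$, $C_0\rho^2\omega<1$ and $k=(2^l+1)d$, $l=0,1,\dots$.

Fix any $0<\alpha<1$ and put
$$
h_*=\frac{2h}{\pi}\,(1+h^{\alpha}).
$$
Our main result is the following.

\begin{thm}\label{main}
There are $C,h_0>0$, depending only on $M$ and $\alpha$, such that for every $h\leq h_0$, every finite $X$ with $h(X)\leq h$, every real $k\geq d/2$ and every $j\geq1$,
\begin{equation}\label{new}
0\leq 1-\frac{\lambda_j}{\lambda_j^{(k)}(X)}\leq Ck^{d+2}\left(h_*\sqrt{\lambda_j}\right)^{8k-2}.
\end{equation}
\end{thm}

Thus $C_0(M)$ in \eqref{old} becomes $\pi^{-2}(1+O(\rho^\alpha))$, and the exponent $2(k-d)$ becomes $4k-1$. Neither separation of the points nor a special form of $k$ is required. The next two theorems show, on every manifold, that the rate and the range of convergence in \eqref{new} are the right ones.

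\begin{thm}\label{low}
Fix $j\geq1$ and $k\geq d/2$. For every sufficiently small $h$ there is a finite set $X$ with $h(X)\leq h$ and
$$
1-\frac{\lambda_j}{\lambda_j^{(k)}(X)}\geq\frac{1}{160k^2}\left(\frac{2h}{\pi}\sqrt{\lambda_j}\right)^{8k-2}.
$$
\end{thm}

\begin{thm}\label{thr}
Let $0<\varepsilon<1$, and let $h$ be sufficiently small.

1) If $h(X)\leq h$, then $\lim_{k\to\infty}\lambda_j^{(k)}(X)=\lambda_j$ whenever $\sqrt{\lambda_j}\leq(1-\varepsilon)\pi/(2h)$.

2) There are a finite $X$ with $h(X)\leq h$ and an index $j$ with $\sqrt{\lambda_j}\leq(1+\varepsilon)\pi/(2h)$ such that $\lambda_j^{(k)}(X)\geq\lambda_{j+1}>\lambda_j$ for all $k$. If $d\geq2$, the set $X$ can have arbitrarily many points.
\end{thm}

Eigenfunctions are reconstructed in the same range. Let $s_k(f)$ be the element of $S^k(X)$ that agrees with $f$ on $X$.

\begin{thm}\label{appr}
For $h,X,k$ as in Theorem \ref{main} and all $f\in E_\omega$,
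$$
\|f-s_k(f)\|+h^{d/2}\|f-s_k(f)\|_\infty\leq C(M,\alpha)\,k^{d+2}\left(h_*\sqrt\omega\right)^{4k}\|f\|.
$$
\end{thm}

The upper bounds come from a Poincar\'e type inequality.

\begin{thm}\label{poin}
There are $C,h_0>0$, depending only on $M$ and $\alpha$, such that if $h(X)\leq h\leq h_0$, $s\geq d$ is real, and $v\in H^s(M)$ vanishes on $X$, then
$$
\|v\|^2\leq Cs^{d+2}h_*^{2s}\,\|\Delta^{s/2}v\|^2 .
$$
\end{thm}

The second part of Theorem \ref{thr} comes from band-limited functions whose zeros are, asymptotically, as dense as Theorem \ref{poin} permits.

\begin{thm}\label{nod}
For every $\varepsilon>0$ and all sufficiently large $\lambda$ there is $f\in E_{\lambda^2}$ which takes both signs in every ball of radius $(1+\varepsilon)\pi/(2\lambda)$.
\end{thm}

Let us compare these statements with earlier work. On the circle, Sande, Manni and Speleers \cite{SMS} estimated Ritz projections onto splines with the constant $2h/\pi$. They need no factors $k^{d+2}$ and $1+h^\alpha$, so for polynomial splines with $d=1$ their bounds are stronger than ours. Their method uses iterated integration in one variable. In $\mathbb R^d$ the sampling condition $h\sqrt\omega<\pi/2$ is due to Beurling \cite{B}, and on round spheres to Marzo and Pridhnani \cite{MP}. The sampling theorems for general manifolds that we know, such as \cite{FM,P2}, assume $h\sqrt\omega\leq c(M)$ with an unspecified constant. Necessary density conditions are given in \cite{OP}.

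For fixed $k$, the order $h^{8k-2}$ with an unspecified constant depending on $k$ is what one expects from Schaback's doubling argument \cite{S} and the classical theory \cite{BO}. Spectral convergence of kernel differentiation matrices on manifolds, for kernels of fixed order, was recently studied by Hangelbroek, Rieger and Wright \cite{HRW}. What is new here, as far as we know, is the exact constant on an arbitrary manifold, the uniformity in $k$, and the matching examples.

Some questions remain. We do not determine the best power of $k$ in \eqref{new}, or whether the term $h^\alpha$ is needed. Also, sharpness refers to all sets of a given mesh norm, and is not claimed within the smaller class of $\rho$-admissible sets.

We use three known results. By the local Weyl law \cite{H},
\begin{equation}\label{weyl}
c\mu^d\leq\sum_{\lambda_i\leq\mu^2}\varphi_i(x)^2\leq C\mu^d,\qquad x\in M,\ \mu\geq1 .
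\end{equation}
If $\Phi\in C_0^\infty(\mathbb R)$ is constant near $0$, then for all $n$ and all $\mu\geq1$ (see \cite[Section 4]{GM})
\begin{equation}\label{ker}
\Big|\sum_i\Phi(\lambda_i/\mu^2)\varphi_i(x)\varphi_i(y)\Big|\leq C_{n,\Phi}\,\mu^d(1+\mu\dist(x,y))^{-n}.
\end{equation}
Finally, by \cite{DS}, a bounded real function $G$ on $\mathbb R$ with Fourier transform supported in $[-\sigma,\sigma]$ satisfies
\begin{equation}\label{ds}
G'(t)^2+\sigma^2G(t)^2\leq\sigma^2\|G\|_\infty^2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

We assume Theorem \ref{poin}, which is proved independently in Section 4. The next lemma combines duality, as in \cite{S}, with a known bound for Ritz values by the angle between subspaces (see \cite{KO}). We include the short proof of both steps.

\begin{lem}\label{ritz}
Let $s=4k-1$. Suppose that $\|v\|\leq\kappa\|\Delta^{s/2}v\|$ for all $v\in H^s(M)$ vanishing on $X$. Then $1-\lambda_j/\lambda_j^{(k)}(X)\leq\kappa^2\lambda_j^{s}$ for all $j\geq1$.
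\end{lem}

\begin{proof}
Put $q=\kappa\lambda_j^{s/2}$. We may assume $q<1$. Equip the space $\mathcal H$ of mean zero functions in $H^1(M)$ with the inner product $(u,w)_1=\langle\Delta^{1/2}u,\Delta^{1/2}w\rangle$ and its norm $|\cdot|_1$. Let $\Pi$ be the orthogonal projector of $\mathcal H$ onto $S^k(X)\cap\mathcal H$. Let $V$ be the span of $\varphi_1,\dots,\varphi_j$.

For $f\in V$ put $e=f-\Pi f$ and $v=\Delta^{1-2k}e$. Then $v\in H^s(M)$ and $\|\Delta^{s/2}v\|=|e|_1$. Since $s\geq d$, the function $v$ is continuous. For every $u\in\mathcal H$ satisfying \eqref{spl},
$$
0=(u,e)_1=\langle\Delta^{2k}u,v\rangle=\sum_{x\in X} c_xv(x).
$$
Hence $v$ equals a constant $b$ on $X$. As $\Delta^{2k}f$ has mean zero,
$$
|e|_1^2=(f,e)_1=\langle\Delta^{2k}f,v-b\rangle\leq\lambda_j^{s/2}|f|_1\cdot\kappa|e|_1 .
$$
So $|e|_1\leq q|f|_1$, and $u=\Pi f$ satisfies $|u|_1^2\geq(1-q^2)|f|_1^2$. In particular $\dim\Pi V=j$. Moreover,
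$$
|u|_1^2=\langle u,\Delta f\rangle\leq\|u\|\sqrt{\lambda_j}\,|f|_1\leq\Big(\frac{\lambda_j}{1-q^2}\Big)^{1/2}\|u\|\,|u|_1 .
$$
Thus the Rayleigh quotient is at most $\lambda_j/(1-q^2)$ on $\Pi V$. The same bound holds on the sum of $\Pi V$ and the constants, which has dimension $j+1$.
\end{proof}

Theorem \ref{poin} with $s=4k-1$ allows us to take $\kappa^2=C(4k)^{d+2}h_*^{8k-2}$. This proves Theorem \ref{main}, and with it part 1) of Theorem \ref{thr}.

For an individual set $X$ there is an exact criterion of convergence.

\begin{lem}\label{crit}
Let $\omega>0$ and $n=\dim E_\omega$, so that $\lambda_{n-1}\leq\omega<\lambda_n$.

1) If no nonzero $f\in E_\omega$ vanishes on $X$, then for $1\leq j<n$
$$
1-\lambda_j/\lambda_j^{(k)}(X)\leq C(M,X,\omega)(\lambda_j/\lambda_n)^{4k-1}.
$$

2) Otherwise $\lambda_{n-1}^{(k)}(X)\geq\lambda_n$ for all $k$.
\end{lem}

\begin{proof}
1) Let $v\in H^s(M)$, $s\geq d$, vanish on $X$, and put $e=v-P_\omega v$. Since $\max_X|f|$ is a norm on $E_\omega$ and $P_\omega v=-e$ on $X$,
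$$
\|v\|\leq C_1\|e\|_\infty\leq C_2\|\Delta^{d/2}e\|\leq C_2\lambda_n^{(d-s)/2}\|\Delta^{s/2}v\| .
$$
The constants do not depend on $s$, and Lemma \ref{ritz} applies.

2) Let $0\neq f\in E_\omega$ vanish on $X$. It is not constant, so $0\neq\Delta^{2k}f\in E_\omega$. By \eqref{spl}, $\Delta^{2k}f$ is orthogonal to $S^k(X)$. Hence $\dim P_\omega S^k(X)<n$, and every $n$-dimensional subspace of $S^k(X)$ contains some $u\neq0$ with $P_\omega u=0$. The Rayleigh quotient of $u$ is at least $\lambda_n$.
\end{proof}

Since $\varphi_0,\dots,\varphi_{n-1}$ are linearly independent, there are $n$ points with $\det(\varphi_i(x_l))\neq0$. So the least number of points from which the method recovers the spectrum on $[0,\omega]$ is exactly $\dim E_\omega$.

\section{Sharpness of the constant and of the exponent}

Call a family of functions $w_\nu$, $\nu\to\infty$, \emph{negligible} if each of its Sobolev norms is $O(\nu^{-n})$ for every $n$. The same is then true of its uniform norm. We need two standard facts.

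\begin{lem}\label{neg}
Let $\varepsilon>0$ and $Q_\nu=I-P_{(1+\varepsilon)^2\nu^2}$.

1) If $\phi$ is smooth with $|\nabla\phi|=1$ on an open set $U$, and $a\in C_0^\infty(U)$, then $Q_\nu(a\sin\nu\phi)$ is negligible.

2) If $G\in C^\infty(M)$, $w_\nu\in E_{\nu^2}$ and $\|w_\nu\|=O(1)$, then $Q_\nu(Gw_\nu)$ is negligible.
\end{lem}

\begin{proof}
If $\lambda_i>(1+\varepsilon)^2\nu^2$, then $\lambda_i-\nu^2\geq c\lambda_i$ with $c=c(\varepsilon)>0$.

1) We have $(\Delta-\nu^2)(ae^{i\nu\phi})=(\nu Da+\Delta a)e^{i\nu\phi}$, where $D$ is a first order operator independent of $\nu$. Therefore $\|(\Delta-\nu^2)^m(a\sin\nu\phi)\|=O(\nu^m)$. It follows that $\|\Delta^tQ_\nu(a\sin\nu\phi)\|=O(\nu^{2t-m})$ for every integer $m\geq t$.

2) The $m$-fold commutator of $\Delta$ with multiplication by $G$ is a differential operator of order at most $m$. So for $\lambda_l\leq\nu^2$ and $\lambda_i$ as above,
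$$
(\lambda_i-\lambda_l)^m|\langle G\varphi_l,\varphi_i\rangle|\leq C_m\nu^m .
$$
Hence $|\langle G\varphi_l,\varphi_i\rangle|\leq C_m'\lambda_i^{-m/2}$ for every $m$. Now sum over $l$ and $i$, using $\dim E_{\mu^2}\leq C\mu^d$.
\end{proof}

We will use two elementary remarks. If $|\nabla\phi|=1$ near $B(x,t)$, then $\phi$ takes all values in $[\phi(x)-t,\phi(x)+t]$ on this ball, as one sees by following the gradient line through $x$. Also, a compact set of mesh norm less than $h$ contains a finite set of mesh norm at most $h$.

\begin{proof}[Proof of Theorem \ref{low}]
Let $W$ be the eigenspace of $\lambda_j$, and let $\phi$ be the distance from a fixed point. Then $\phi$ is smooth with $|\nabla\phi|=1$ on an open set $U$ of full measure. Choose $\chi\in C_0^\infty(U)$, $0\leq\chi\leq1$, with $\int\chi\varphi^2\geq0.9\|\varphi\|^2$ for all $\varphi\in W$. Put
$$
s=4k-1,\qquad\theta=\frac{\pi}{4s},\qquad\nu=\frac{\pi/2+2\theta}{h}=\frac{\pi}{2h}\Big(1+\frac1s\Big),\qquad w=\chi\cdot(\sin\nu\phi+\sin\theta).
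$$
Consecutive zeros of $\sin t+\sin\theta$ are at most $\pi+2\theta$ apart. So for small $h$ the zero set of $w$ has mesh norm at most $(\pi/2+\theta)/\nu<h$. Let $X$ be a finite subset of it with $h(X)\leq h$. By Theorem \ref{main}, $\eta=\lambda_j^{(k)}(X)-\lambda_j$ tends to $0$ with $h$.

A subspace which realizes $\lambda_j^{(k)}(X)$ contains a unit vector $u$ orthogonal to $\varphi_0,\dots,\varphi_{j-1}$. Write $u=\varphi+\sum_{\lambda_i>\lambda_j}u_i\varphi_i$ with $\varphi\in W$. Then
$$
\sum_{\lambda_i>\lambda_j}(\lambda_i-\lambda_j)u_i^2\leq\eta,
$$
and in particular $\|\varphi\|\to1$. The smooth function $v=w\varphi=\sum v_i\varphi_i$ vanishes on $X$, so $\langle u,\Delta^{2k}v\rangle=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\lambda_j^{s+1}\langle\varphi,v\rangle^2\leq\eta\sum_{\lambda_i>\lambda_j}\frac{\lambda_i^{s+1}v_i^2}{\lambda_i-\lambda_j}\leq\eta\sum_{\lambda_i>\lambda_j}(\lambda_i^s+C\lambda_i^{s-1})v_i^2 .
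\end{equation}

The following estimates, as $h\to0$, are uniform on the unit ball of the finite-dimensional space $W$. Integration by parts along $\nabla\phi$ gives
$$
\langle\varphi,v\rangle\geq0.9\|\varphi\|^2\sin\theta-o(1),\qquad\|\chi\varphi\sin\nu\phi\|^2\leq\tfrac12+o(1).
$$
The function $\chi\varphi\sin\theta$ is bounded in every Sobolev norm. So Lemma \ref{neg}, with $\varepsilon$ arbitrarily small, bounds the last sum in \eqref{cs} by $(\frac12+o(1))\nu^{2s}$. Hence
$$
\eta/\lambda_j\geq(0.81\cdot2\sin^2\theta-o(1))\,\lambda_j^s\nu^{-2s}.
$$
By concavity of the sine, $2\sin^2\theta\geq s^{-2}>(4k)^{-2}$. Also $\nu^{-2s}\geq e^{-2}(2h/\pi)^{2s}$. Since $0.81e^{-2}>1/10$ and $\lambda_j^{(k)}(X)\to\lambda_j$, the theorem follows.
\end{proof}

In $\mathbb R^d$ a plane wave proves the analogue of Theorem \ref{nod}. On a closed manifold there is no global phase with $|\nabla\phi|=1$. We patch local waves together and then insert additional zeros along the seams.

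\begin{proof}[Proof of Theorem \ref{nod}]
Let $0<\varepsilon<1/5$ and let $\nu$ be large. Consider a function $f$ and a set $A\subset M$, both depending on $\nu$. We say that $f$ \emph{oscillates on $A$ at radius $t$} if there is an integer $n$ such that for all large $\nu$ and all $x\in A$
$$
\max_{B(x,t/\nu)}f\geq\nu^{-n},\qquad\min_{B(x,t/\nu)}f\leq-\nu^{-n}.
$$

\emph{Step 1: patching.} Let $5r_0$ be less than the injectivity radius. Cover $M$ by open balls $D_1,\dots,D_m$ of radius $r_0$ with centers $p_l$. Let $\phi_l$ be the distance from a point at distance $3r_0$ from $p_l$. It is smooth with $|\nabla\phi_l|=1$ on $B(p_l,2r_0)$. Take a smooth $0\leq a_l\leq1$, supported in the interior of this ball and equal to $1$ on $D_l$. Put
$$
U_l=D_l\setminus\bigcup_{i<l}D_i,\qquad\Sigma=\bigcup_l\partial D_l,
$$
and define $b=\sin\nu\phi_l$ on $U_l$. Choose $\Phi\in C_0^\infty(\mathbb R)$ equal to $1$ on $[-1,(1+\varepsilon)^2]$ and to $0$ on $[(1+2\varepsilon)^2,\infty)$. Then
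$$
f_0=\Phi(\Delta/\nu^2)b\in E_{(1+2\varepsilon)^2\nu^2},\qquad\|f_0\|=O(1).
$$

If $y\in U_l$ and $\dist(y,\Sigma)>L/\nu$, then $b=a_l\sin\nu\phi_l$ on $B(y,L/\nu)$. Apply \eqref{ker} to the bounded function $b-a_l\sin\nu\phi_l$, and Lemma \ref{neg} to $a_l\sin\nu\phi_l$. We get, uniformly in such $y$,
$$
|f_0(y)-\sin\nu\phi_l(y)|\leq C/L+o(1).
$$
Fix $L$ with $C/L<\frac12\sin\varepsilon$. On a closed interval of length $\pi+2\varepsilon$ the sine takes a value $\geq\sin\varepsilon$ and a value $\leq-\sin\varepsilon$. Hence $f_0$ oscillates at radius $t_0=\pi/2+\varepsilon<2$ on
$$
A_0=M\setminus\bigcup_lZ_l,\qquad Z_l=\{x:|\dist(x,p_l)-r_0|\leq(L+2)/\nu\}.
$$

\emph{Step 2: the seams.} Put $\delta=\varepsilon/(2m)$, fix an integer $J\geq(L+2)/\delta$, and let
$$
p(z)=\prod_{i=-J}^{J}(z-i\delta),\qquad t_l=t_0+2l\delta,\qquad A_l=A_{l-1}\cup Z_l .
$$
Choose $\zeta_l\in C^\infty(M)$ which equals $\dist(\cdot,p_l)-r_0$ where the latter has modulus at most $r_0/4$, and which satisfies $|\zeta_l|\geq r_0/4$ elsewhere. Neither $p$ nor $\zeta_l$ depends on $\nu$.

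Suppose that $f_{l-1}$ oscillates on $A_{l-1}$ at radius $t_{l-1}$, with exponent $n$. Define
$$
f_l=p(\nu\zeta_l)f_{l-1}+\nu^{-n-1}p'(\nu\zeta_l).
$$
We claim that $f_l$ oscillates on $A_l$ at radius $t_l$, with exponent $n+2$. Let $x\in A_l$ and $B=B(x,t_{l-1}/\nu)$.

Assume first that $|\nu\zeta_l(y)|\leq(J+1)\delta$ for some $y\in B$. Within distance $2\delta/\nu$ of $y$ there are two points at which $\nu\zeta_l$ equals two consecutive roots of $p$. At these points $f_l=\nu^{-n-1}p'(\nu\zeta_l)$. The values of $p'$ at consecutive roots are nonzero, of opposite signs, and independent of $\nu$. This gives the claim.

Otherwise $|\nu\zeta_l|>(J+1)\delta$ on $B$. Then $x\notin Z_l$, so $x\in A_{l-1}$. For $|z|>(J+1)\delta$ we have $|p(z)|\geq\delta^{2J+1}$ and $|p'(z)/p(z)|\leq(2J+1)/\delta$. So on the connected set $B$
$$
f_l=p(\nu\zeta_l)\left(f_{l-1}+O(\nu^{-n-1})\right),
$$
and the first factor has constant sign and is bounded away from zero. The claim holds in this case too.

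\emph{Step 3: projection.} By induction, $f_m$ oscillates on $A_m=M$ at radius $\pi/2+2\varepsilon$. It is a fixed finite sum of terms $\nu^iGf_0$ and $\nu^iG$, where $i\in\mathbb Z$ and $G\in C^\infty(M)$ do not depend on $\nu$. Put $\lambda=(1+\varepsilon)(1+2\varepsilon)\nu$. Part 2) of Lemma \ref{neg}, with $(1+2\varepsilon)\nu$ in place of $\nu$, shows that $f_m-P_{\lambda^2}f_m$ is negligible. Therefore $P_{\lambda^2}f_m$ takes both signs in every ball of radius
$$
(\pi/2+2\varepsilon)(1+\varepsilon)(1+2\varepsilon)/\lambda .
$$
Since $\varepsilon$ is arbitrarily small, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}, part 2)]
Put $\lambda=(1+\varepsilon)\pi/(2h)$ and apply Theorem \ref{nod} with $\varepsilon/2$. We obtain a nonzero $f\in E_{\lambda^2}$ whose zero set has mesh norm less than $h$. Take a finite subset $X$ of it with $h(X)\leq h$, and apply Lemma \ref{crit} with $\omega=\lambda^2$. The zero set separates $M$, so for $d\geq2$ it is infinite and $X$ can be enlarged at will.
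\end{proof}

\section{A sharp Poincar\'e type inequality and approximation by splines}

Olevskii and Ulanovskii \cite{OU1,OU2} prove Beurling's theorem by restricting a function to a line through its maximum point. They pass from $L_\infty$ to $L_2$ by multiplying by a function of small bandwidth. We follow their plan with geodesics in place of lines.

For this we need to know that restriction to a geodesic almost preserves the bandwidth. Rapid decay of Fourier coefficients of restricted eigenfunctions at frequencies beyond $(1+\varepsilon)\lambda$ is known; see \cite{WXZ}. We need a smaller margin and uniformity in the geodesic, so we give a proof.

By compactness there is $0<r<1$ such that every unit speed geodesic $\gamma$ has Fermi coordinates $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$ for $|t|,|y|<2r$. In them $\gamma(t)=(t,0)$, and the inverse metric satisfies $g^{il}=\delta^{il}+O(|y|^2)$. All derivatives of the metric are bounded uniformly in $\gamma$. Fix $\psi\in C_0^\infty(-r,r)$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-r/2,r/2]$. Fix also $\beta=(1+\alpha)/2$.

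\begin{lem}\label{geo}
Let $\lambda\geq1$, $f\in E_{\lambda^2}$, and let $\gamma$ be a unit speed geodesic. There is a bounded real function $F$, with Fourier transform supported in $|\tau|\leq\lambda+\lambda^{1-\beta}$, such that for every $n$
$$
\sup_{t\in\mathbb R}|\psi(t)f(\gamma(t))-F(t)|\leq C(M,\beta,n)\lambda^{-n}\|f\| .
$$
\end{lem}

\begin{proof}
It suffices to show that a normalized eigenfunction $\varphi$ with eigenvalue $\mu^2\leq\lambda^2$ satisfies
\begin{equation}\label{dec}
\Big|\int\psi(t)\varphi(\gamma(t))e^{it\tau}dt\Big|\leq C_n|\tau|^{-n},\qquad|\tau|\geq\lambda+\lambda^{1-\beta}.
\end{equation}
Indeed, by \eqref{weyl} the same bound then holds for $f$ with an extra factor $C\lambda^{d/2}\|f\|$. We obtain $F$ by discarding these frequencies.

Fix such a $\tau$. Considering $|\tau|\leq2\lambda$ and $|\tau|>2\lambda$ separately, we see that $|\tau|-\lambda\geq\frac12|\tau|^{1-\beta}$. So $\tau^2-\mu^2\geq\frac12|\tau|^{2-\beta}$. For $\xi=(\tau,\eta)$, $\eta\in\mathbb R^{d-1}$, put
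$$
R=c|\tau|^{-\beta/2},\qquad Q=R^2\tau^2+|\eta|^2,\qquad p(x)=\sum g^{il}(x)\xi_i\xi_l-\mu^2,
$$
where $0<c<r$. Note that $Q\geq R^2|\xi|^2$. If $c=c(M)$ is small, then on the tube $|t|\leq r$, $|y|\leq R$,
$$
p\geq\frac{R^2\tau^2}{2c^2}+|\eta|^2-CR^2|\xi|^2\geq\frac Q2 .
$$

Say that a function $b$ has \emph{size} $A$ if $|\partial_t^l\partial_y^\kappa b|\leq C_{l,\kappa}AR^{-|\kappa|}$ on the tube for all $l,\kappa$, with constants independent of $\gamma,\lambda,\mu,\xi$. Sizes multiply under products. The functions $g^{il}-\delta^{il}$ have size $R^2$. Hence $p$ differs from a constant by a function of size $Q$, and $1/p$ has size $1/Q$.

We have $(\Delta-\mu^2)(be^{ix\cdot\xi})=(pb+Tb)e^{ix\cdot\xi}$, where
$$
Tb=-2i\sum g^{lm}\xi_l\partial_mb+i\,b\,\Delta(x\cdot\xi)+\Delta b .
$$
If $b$ has size $A$, then $Tb$ has size $A(|\tau|+|\eta|/R+R^{-2})$. Since $R^{-2}\leq C|\tau|$, this is at most $CA\sqrt Q/R$. So the map $b\mapsto T(b/p)$ multiplies sizes by
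$$
\frac1{R\sqrt Q}\leq\frac1{R^2|\xi|}\leq C|\xi|^{\beta-1}.
$$
For $b$ supported inside the tube, the equation $(\Delta-\mu^2)\varphi=0$ gives
$$
\int\varphi\,b\,e^{ix\cdot\xi}dV=-\int\varphi\,T(b/p)\,e^{ix\cdot\xi}dV,
$$
where $dV=\sqrt{\det g}\,dx$ is the Riemannian measure. Take a smooth $\chi$ supported in $|y|<1$ with $\chi(0)=1$. Start with $b=\psi(t)\chi(y/R)/\sqrt{\det g}$, which has size $1$, and apply the identity $m$ times. The result is
$$
\Big|\int\varphi(t,y)\psi(t)\chi(y/R)e^{i(t\tau+y\cdot\eta)}dt\,dy\Big|\leq C_m|\xi|^{-m(1-\beta)}.
$$
For large $m$, integration in $\eta$ and Fourier inversion at $y=0$ give \eqref{dec}. If $d=1$, the variables $y,\eta$ are absent and this last step is not needed.
\end{proof}

For small $h$, choose a maximal $h$-separated set $\{z_i\}$ and put $B_i=B(z_i,h)$. These balls cover $M$, and the balls $B(z_i,2h)$ have bounded overlap. The rescaled Sobolev inequality on each ball and elliptic regularity give, for $e\in H^d(M)$,
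\begin{equation}\label{sob}
h^d\sum_i\max_{B_i}|e|^2\leq C\sum_{m=0}^dh^{2m}\|e\|_{H^m(M)}^2\leq C'\left(\|e\|^2+h^{2d}\|\Delta^{d/2}e\|^2\right).
\end{equation}
The next lemma is Beurling's theorem on $M$.

\begin{lem}\label{samp}
There are $C,h_0>0$, depending only on $M$ and $\beta$, with the following property. If
$$
h(X)\leq h\leq h_0,\qquad h^\beta\leq\delta\leq\frac18,\qquad\lambda=\frac{\pi}{2h(1+4\delta)},
$$
then every $f\in E_{\lambda^2}$ satisfies
$$
\|f\|^2\leq C\delta^{-d-2}h^d\sum_i\max_{X\cap B_i}|f|^2 .
$$
\end{lem}

\begin{proof}
Let $\|f\|=1$ and $\mu=\delta\lambda$. We have $1\leq\lambda h\leq\pi/2$, so $\mu\geq\lambda^{1-\beta}\geq h^{\beta-1}$ and $\mu h\leq1$. Fix $0\leq\Phi\in C_0^\infty(-1,1)$ equal to $1$ on $[-1/4,1/4]$, and put
$$
K_x=\mu^{-d}\sum_i\Phi(\lambda_i/\mu^2)\varphi_i(x)\varphi_i\in E_{\mu^2}.
$$
By \eqref{weyl} and \eqref{ker}, $K_x(x)\geq c>0$ and $|K_x(y)|\leq C(1+\mu\dist(x,y))^{-d}$.

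Fix $x$, and let $w=fK_x$ and $m=\|w\|_\infty$. We claim that
\begin{equation}\label{sup}
m\leq4\delta^{-1}\max_X|w|+h .
\end{equation}
We may assume that $m>h$ and, after a change of sign, that $w(z)=m$ at some point $z$. Take a unit speed geodesic with $\gamma(0)=z$ and $\gamma(t_0)\in X$, where $0\leq t_0\leq h\leq r/2$.

Apply Lemma \ref{geo} to $f\in E_{\lambda^2}$ and to $K_x\in E_{\mu^2}$, and let $G$ be the product of the two approximants. The Fourier transform of $G$ is supported in $[-\sigma,\sigma]$, where $\sigma=\lambda+3\mu$, and
$$
\sigma h=\frac\pi2-\delta\lambda h\leq\frac\pi2-\delta .
$$
Both approximation errors are $O(h^n)$ for every $n$, while $\|f\|_\infty\leq Ch^{-d/2}$ and $\|K_x\|_\infty\leq C$. So if $h_0$ is small,
$$
|\psi(t)^2w(\gamma(t))-G(t)|\leq h^4/2,\qquad t\in\mathbb R .
$$
In particular $\|G\|_\infty<m+h^4$. By \eqref{ds}, the function $\theta(t)=\arccos\big(G(t)/(m+h^4)\big)$ satisfies $|\theta'|\leq\sigma$.

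Since $m>h$, we have $\cos\theta(0)\geq1-2h^3$, whence $\theta(0)\leq\pi h^{3/2}\leq\delta/2$ for small $h_0$. It follows that $\theta(t_0)\leq\pi/2-\delta/2$. As $m\delta\geq h^2$, we obtain
$$
w(\gamma(t_0))\geq m\sin(\delta/2)-h^4\geq m\delta/4 .
$$
This proves \eqref{sup}.

Since $c|f(x)|\leq m$, inequality \eqref{sup} yields
$$
|f(x)|^2\leq C\delta^{-2}\sum_i\max_{X\cap B_i}|f|^2\,(1+\mu\dist(x,z_i))^{-2d}+Ch^2 .
$$
Integrate in $x$. Each weight has integral at most $C\mu^{-d}\leq C(h/\delta)^d$. The term $Ch^2$ is absorbed by $\|f\|^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poin}]
Take $h_0$ so small that $h^\beta\leq1/8$ and $4h^\beta\leq h^\alpha$ for $h\leq h_0$. Let $\delta=\max\{h^\beta,1/(8s)\}$, and define $\lambda$ as in Lemma \ref{samp}. Write $v=f+e$ with $f=P_{\lambda^2}v$. Since $s\geq d$ and $\lambda h\leq\pi/2$,
$$
\|e\|^2+h^{2d}\|\Delta^{d/2}e\|^2\leq\left(1+(\pi/2)^{2d}\right)\lambda^{-2s}\|\Delta^{s/2}v\|^2 .
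$$
On $X$ we have $f=-e$. So Lemma \ref{samp} and \eqref{sob} give
$$
\|v\|^2=\|f\|^2+\|e\|^2\leq C\delta^{-d-2}\Big(\frac{2h}\pi\Big)^{2s}(1+4\delta)^{2s}\|\Delta^{s/2}v\|^2 .
$$
Finally, $\delta^{-1}\leq8s$ and
$$
(1+4\delta)^{2s}\leq\Big(1+\frac1{2s}\Big)^{2s}(1+h^\alpha)^{2s}\leq3(1+h^\alpha)^{2s}.
$$
The theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appr}]
By \eqref{spl}, $\langle\Delta^ku,\Delta^kv\rangle=0$ if $u\in S^k(X)$ and $v\in H^{2k}(M)$ vanishes on $X$. Taking $v=u$, we see that a spline vanishing on $X$ is zero. Since $\dim S^k(X)=|X|$, the interpolant $s_k(f)$ exists and is unique.

We use the doubling argument of \cite{S}. Let $v=f-s_k(f)$. By Theorem \ref{poin} with $s=2k$, we have $\|v\|\leq\kappa\|\Delta^kv\|$, where $\kappa^2=C(2k)^{d+2}h_*^{4k}$ and we may take $C\geq1$. By the orthogonality above,
$$
\|\Delta^kv\|^2=\langle\Delta^{2k}f,v\rangle\leq\omega^{2k}\|f\|\,\kappa\|\Delta^kv\| .
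$$
So both $\|v\|$ and $h_*^{2k}\|\Delta^kv\|$ are at most $\kappa^2\omega^{2k}\|f\|$. Since $h\leq\pi h_*/2$ and $2k\geq d$, inequality \eqref{sob} gives
$$
h^{d/2}\|v\|_\infty\leq C\left(\|v\|+h_*^d\|\Delta^{d/2}v\|\right)\leq2C\left(\|v\|+h_*^{2k}\|\Delta^kv\|\right).
$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} I. Babu\v ska and J. E. Osborn, \emph{Finite element-Galerkin approximation of the eigenvalues and eigenvectors of selfadjoint problems}, Math. Comp. 52 (1989), 275--297.

\bibitem{B} A. Beurling, \emph{Local harmonic analysis with some applications to differential operators}, in: The Collected Works of Arne Beurling, Vol. 2, Birkh\"auser, Boston, 1989.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Some inequalities concerning functions of exponential type}, Bull. Amer. Math. Soc. 43 (1937), 554--556.

\bibitem{FM} F. Filbir and H. N. Mhaskar, \emph{Marcinkiewicz--Zygmund measures on manifolds}, J. Complexity 27 (2011), 568--596.

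\bibitem{GM} D. Geller and A. Mayeli, \emph{Continuous wavelets on compact manifolds}, Math. Z. 262 (2009), 895--927.

\bibitem{HRW} T. Hangelbroek, C. Rieger and G. B. Wright, \emph{Kernel approximation beyond the native space -- with applications to approximation on manifolds}, arXiv:2606.28564.

\bibitem{H} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.

\bibitem{KO} A. V. Knyazev and J. E. Osborn, \emph{New a priori FEM error estimates for eigenvalues}, SIAM J. Numer. Anal. 43 (2006), 2647--2667.

\bibitem{MP} J. Marzo and B. Pridhnani, \emph{Sufficient conditions for sampling and interpolation on the sphere}, Constr. Approx. 40 (2014), 241--257.

\bibitem{OU1} A. Olevskii and A. Ulanovskii, \emph{On Beurling's sampling theorem in $\mathbb R^n$}, arXiv:1106.0576.

\bibitem{OU2} A. Olevskii and A. Ulanovskii, \emph{On multi-dimensional sampling and interpolation}, Anal. Math. Phys. 2 (2012), 149--170.

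\bibitem{OP} J. Ortega-Cerd\`a and B. Pridhnani, \emph{Beurling--Landau's density on compact manifolds}, J. Funct. Anal. 263 (2012), 2102--2140.

\bibitem{P} I. Pesenson, \emph{An approach to spectral problems on Riemannian manifolds}, Pacific J. Math. 215 (2004), 183--199; arXiv:1403.4983.

\bibitem{P2} I. Pesenson, \emph{Shannon sampling and weak Weyl's law on compact Riemannian manifolds}, arXiv:1703.03052.

\bibitem{SMS} E. Sande, C. Manni and H. Speleers, \emph{Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence}, Math. Models Methods Appl. Sci. 29 (2019), 1175--1205.

\bibitem{S} R. Schaback, \emph{Improved error bounds for scattered data interpolation by radial basis functions}, Math. Comp. 68 (1999), 201--216.

\bibitem{WXZ} E. L. Wyman, Y. Xi and S. Zelditch, \emph{Geodesic bi-angles and Fourier coefficients of restrictions of eigenfunctions}, arXiv:2104.09470.

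\end{thebibliography}

\end{document}
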